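\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cost}{\operatorname{\mathsf{cost}}}
\newcommand{\eq}[1]{\langle {=}\,#1\rangle}
\newcommand{\before}[1]{\langle {<}\,#1\rangle}
\newcommand{\after}[1]{\langle {\le}\,#1\rangle}
\newcommand{\leaf}{\bullet}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\emparagraph}[1]{\medskip\noindent\textit{#1}}
\newcommand{\mycase}[2]{\smallskip\noindent\underline{Case #1}: \emph{#2}}

\begin{document}

\title{On the Exact Cost of Locating Unsuccessful Searches\\ with Two-way Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a query is not one of the stored keys, a search tree may report the inter-key interval that contains it, or may just report failure. Chrobak, Golin, Munro and Young showed that, with two-way comparisons, reporting the interval adds at most $1$ to the optimal expected cost. They left open whether this is tight when the comparisons $=$, $<$ and $\le$ are all available. We show that it is not, and that the exact constant is $2/3$. When only $=$ and $<$ are available the constant $1$ is known to be tight, but we show that this is a boundary effect. The additional cost is then at most $\frac23(1+s)$, where $s$ is the probability of the two leftmost intervals. For both sets of comparisons we also show that, if a search fails with probability $A$, the worst-case additional cost is $A\log_2\log_2(2/A)+O(A)$.
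\end{abstract}

\section{Introduction}\label{sec: introduction}

A static search tree stores a fixed set of keys and answers a query by comparing it with some of them. If the query distribution is known, the natural goal is to minimize the expected number of comparisons. Knuth~\cite{Knuth} gave an $O(n^2)$-time algorithm for this problem when each comparison has three outcomes. Programs, however, usually branch on two-way comparisons such as ``$q=k$'', ``$q<k$'' and ``$q\le k$''. Trees built from such comparisons were studied by Spuler~\cite{Spuler}, and optimal ones can be found in time $O(n^4)$~\cite{AKKL,Simple,CY}.

With two-way comparisons it matters what the tree must say about a query that is not a key. Adapting the terminology of Chrobak, Golin, Munro and Young~\cite{CGMY}, we speak of a \emph{loc tree} if it returns the inter-key interval containing the query, and of a \emph{nil tree} if it need only answer ``not a key''. The \emph{gap} of an instance is the optimal cost of a loc tree minus the optimal cost of a nil tree. For example, suppose there is one key, and the query is equally likely to be smaller than, equal to, or larger than it. A nil tree makes one equality test. A loc tree has three leaves, at depths $1$, $2$ and $2$, so the gap is $2/3$.

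The main theorem of~\cite{CGMY} states that, for the comparisons $\{=,<\}$, the gap is at most $1$. Its authors show that no smaller constant works in that model. They note that their proof extends to $\{=,<,\le\}$, and leave open whether the constant $1$ remains tight there. We know of no later improvement in either model.

\emparagraph{Our contribution.}
We settle this question. With the comparisons $\{=,<,\le\}$ the gap is always at most $2/3$, so the example above is a worst case (Theorem~\ref{thm: main} in Section~\ref{sec: gap}).

The same constant governs the model $\{=,<\}$, apart from the left end of the key range. If $\alpha_0$ and $\alpha_1$ are the probabilities of the two leftmost inter-key intervals, the gap is at most $\frac23(1+\alpha_0+\alpha_1)$ (Theorem~\ref{thm: two} in Section~\ref{sec: two}). This is attained when $\alpha_0+\alpha_1$ is $0$ or $\frac12$. It improves the bound of~\cite{CGMY} whenever $\alpha_0+\alpha_1<\frac12$, and for each larger value of $\alpha_0+\alpha_1$ the gap can equal $1$.

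Finally, we determine how the gap vanishes as failures become rare. In both models, the largest gap among instances with failure probability $A$ is $A\log_2\log_2(2/A)+O(A)$ (Theorem~\ref{thm: rare} in Section~\ref{sec: rare}). The upper bound does not depend on the number of keys.

The proofs of Theorems~\ref{thm: main} and~\ref{thm: two} take from~\cite{CGMY} the idea of converting a nil tree into a random loc tree and bounding the expected depth of each query. Several of our local transformations are variants of theirs, including the use of two opposite rotations whose effects cancel on average. In~\cite{CGMY} a key typically moves down one level to make room for a new inequality test. We let it do so only with probability $2/3$. Otherwise the key stays in place and two adjacent intervals move down instead. The work lies in showing that these intervals recover their loss when the key does move.

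\emparagraph{Application to entropy bounds.}
The gap bound was used in~\cite{CGMY} to show that a nil tree costs at least $H-1$, where $H$ is the entropy of the distribution on keys and intervals. Section~\ref{sec: entropy} gives the optimal form of this inequality, with $\log_2\frac32$ in place of $1$.

\emparagraph{Other gap bounds.}
Several related bounds concern the successful-only model, in which every query is a key. There, inequality tests alone achieve cost at most $H+2$~\cite{GM}, and adding equality tests gives $H+1$~\cite{DFGM}. Anderson et al.~\cite{AKKL} showed that forbidding equality tests costs at most $1$. They also proved thresholds on the weight of a key tested at the root of an optimal tree, which were refined in~\cite{AC,ACMSV}. Chrobak and Young~\cite{CY} developed general rotations for trees that only classify the query.

\section{Preliminaries}\label{sec: preliminaries}

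The keys are $k_i=i$ for $1\le i\le n$, and the inter-key intervals are $g_i=(i,i+1)$ for $0\le i\le n$. An instance $(\alpha,\beta)$ gives probability $\beta_i$ to $k_i$ and $\alpha_i$ to $g_i$. Every comparison is between the query and a key, so we may treat each interval as a single query. Logarithms are to base $2$.

For the inductions we need slightly more general objects. A \emph{list} is a finite sequence of \emph{items}, each of which is a key or an interval. The \emph{standard list} is $g_0,k_1,g_1,\ldots,k_n,g_n$. A tree for a list is a binary decision tree with two kinds of tests. The \emph{equality test} $\eq{k}$ separates a key $k$ from all other items. A \emph{cut} separates a prefix of the list from the remaining suffix. We write $\before{x}$ and $\after{x}$ for the cuts just before and just after item $x$. In the standard list, the cuts are exactly the comparisons ``$q<k$'' and ``$q\le k$''.

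Let $d_T(x)$ be the number of tests that tree $T$ makes on item $x$, and let $\cost(T)$ be its expectation for a random query. The items that reach one leaf form a \emph{class}. A tree is a \emph{nil tree} if each key is alone in its class, and a \emph{loc tree} if each item is. In a nil tree, a class of intervals is called a \emph{run}. Equality tests never separate two intervals, so a run consists of consecutive intervals. Tree $T'$ \emph{refines} $T$ if each class of $T'$ lies within a class of $T$, and it does so \emph{strictly} if it has more classes.

A test that has the same outcome on all items reaching it can be spliced out. This preserves the classes and increases no depth. \emph{All trees are assumed to be pruned in this way}, including those we define by formulas. In particular, a tree can be restricted to any sublist. Conversely, every cut of a sublist extends to a cut of the whole list.

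We write $\eq{k}X$ for the tree that tests $k$ and continues with $X$ if the answer is ``no''. We write $\before{x}(X,Y)$ or $\after{x}(X,Y)$ for a cut followed by $X$ on the prefix and $Y$ on the suffix. A leaf is written $\leaf$, and a test written without subtrees has two leaves as children.

A real function $\varphi$ on the items is \emph{achievable} if some random loc tree $S$ has $E[d_S(x)]\le\varphi(x)$ for every item $x$. Convex combinations of achievable functions are achievable. If $\varphi$ is achievable then, for any query distribution, some loc tree has cost at most the expectation of $\varphi$.

\emparagraph{Spines.}
Suppose that $T=\eq{k}U_0$ and that $g$ is an interval. The \emph{spine} of $g$ is the path from the root of $U_0$ to the leaf of $g$. Denote its tests by $\tau_1,\tau_2,\ldots$, and let $U_t$ be the subtree that $g$ enters after $\tau_t$. The root of $U_t$ has depth $t+1$ in $T$. The items that enter the other subtree of $\tau_t$ are \emph{split off} by $\tau_t$. Either they all precede $g$ or they all follow $g$, and we call $\tau_t$ a \emph{left} or a \emph{right} test accordingly. If there are $L$ left tests and $R$ right tests, the depth of $g$ is
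\[
D=1+L+R.
\]
We write $\tau_1[X]$ for $U_0$ with its subtree $U_1$ replaced by $X$. Most of our depth estimates come from one observation. In a copy of $U_t$ that receives no item following $g$, all right tests are pruned, and symmetrically for left tests.

\section{The Gap Bound}\label{sec: gap}

In this section all three comparisons are allowed.

\begin{theorem}\label{thm: main}
Allow the comparisons $\{=,<,\le\}$. For every instance and every nil tree $T^\ast$ there is a loc tree $S$ with
\[
\cost(S)\le\cost(T^\ast)+\tfrac23 .
\]
The constant $\frac23$ is best possible.
\end{theorem}

\begin{proof}
The one-key example in Section~\ref{sec: introduction} gives the lower bound.

Call a nil tree $T$ for a list \emph{proper} if no two keys are adjacent in the list, and no two intervals that are adjacent in the list share a class. Every nil tree for the standard list is proper. A key is a \emph{break} of $T$ if it has two neighbors and they are in the same run. In a proper tree, two consecutive members of a run have exactly one item between them, and it is a break. The equality test of that break lies on the path to the run's leaf, since otherwise the key would reach this leaf too.

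Define the \emph{charge} $c_T(x)$ to be $\frac23$ if $x$ is a break or belongs to a run of size at least two, and $0$ otherwise. Refining a tree increases no charge. The theorem follows from the next claim.

\begin{claim}\label{cla: main}
For every proper nil tree $T$, the function $\varphi_T=d_T+c_T$ is achievable.
\end{claim}

We use induction on the number of items and, for a fixed list, downward induction on the number of classes. If $T$ is a loc tree there is nothing to prove. If the root is a cut, apply induction to its two subtrees. If $T=\eq{k}U_0$ and $k$ is not a break, apply induction to $U_0$, which is proper for the list without $k$.

So let $T=\eq{k}U_0$, where $k$ is a break with left neighbor $g$ and right neighbor $g'$. These two intervals have the same spine, for which we use the notation of Section~\ref{sec: preliminaries}. We mix two constructions.

\myparagraph{Keeping the key at the root.}
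Delete $k$ and $g'$ from the list. The restriction of $U_0$ is proper and no charge has increased, so induction gives a random loc tree for the shorter list. Extend its cuts so that none separates $g$ from $g'$. Then separate $g$ from $g'$ by one more cut at their common leaf, and put $\eq{k}$ on top. The resulting random loc tree $S$ satisfies
\begin{equation}\label{eqn: stay}
d_S(k)=1,\qquad E[d_S(g)],\,E[d_S(g')]\le D+\tfrac53,\qquad E[d_S(x)]\le\varphi_T(x)\ \text{ for all other $x$.}
\end{equation}

\myparagraph{Moving the key down.}
Except in four small configurations, we construct a random tree $T'$ that strictly refines $T$ and satisfies
\begin{equation}\label{eqn: move}
\varphi_{T'}(k)\le2,\qquad E[\varphi_{T'}(g)],\,E[\varphi_{T'}(g')]\le D+\tfrac16,\qquad E[\varphi_{T'}(x)]\le\varphi_T(x)\ \text{ for all other $x$.}
\end{equation}
This suffices. By induction $E[\varphi_{T'}]$ is achievable, and hence so is $\frac13E[d_S]+\frac23E[\varphi_{T'}]$. At $k$ this function is at most $\frac53=\varphi_T(k)$. At $g$ and $g'$ it is at most $D+\frac59+\frac19=D+\frac23$. Elsewhere it is at most $\varphi_T$.

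In each construction below, $k$ has depth at most $2$ and is no longer a break. For the last condition in~\eqref{eqn: move} it is enough that the expected depths do not increase.

If the spine has no tests, the list is $g,k,g'$. Call this configuration~(a). Otherwise, reversing the list if necessary, assume that $\tau_1$ is a right test. Then all items before $k$ reach $U_1$ in $T$. The following three cases are exhaustive.

\mycase{1}{$R\ge2$ or $g$ is first in its run; and also $L\ge1$ or $g'$ is last in its run.}
Take
\[
T'=\after{k}\big(\eq{k}U_1,\ U_0\big).
\]
The subtrees $U_1$ and $U_0$ start at the same depths as in $T$, so only $k$ moves down. After pruning,
\[
d_{T'}(g)\le 2+L=D-(R-1),\qquad d_{T'}(g')\le 1+R=D-L.
\]
By the case assumption, each of $g$ and $g'$ either moves up or is now alone in its class. So $\varphi_{T'}\le D$ at both.

\mycase{2}{$L=0$ and $g'$ is not last in its run.}
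Here $g$ is the first item of the list, because its predecessor would follow the whole spine and share its class. The successor $b$ of $g'$ is a break. If $R\ge2$, take
\[
T'=\after{g'}\big(\eq{k}\before{k},\ U_0\big).
\]
Both $g$ and $g'$ are now uncharged and have depth $3\le D$, and no item after $g'$ moves down. If $R=1$, the only test on the spine is $\eq{b}$ and the list is $g,k,g',b,g''$. This is configuration~(b).

\mycase{3}{$R=1$ and $g$ is not first in its run.}
The predecessor $a$ of $g$ is a break, so $L\ge1$. Every item after $k$ is either split off by $\tau_1$ or in the run of $g$.

Suppose that $L\ge2$, so $D\ge4$. Choose $T'$ uniformly from
\[
T_1=\before{k}\big(U_1,\ \eq{k}U_0\big)
\qquad\text{and}\qquad
T_2=\tau_1\Big[\eq{k}\before{g}\big(U_1,\ \before{k}\big)\Big].
\]
The depth of an item before $g$ changes by at most $-1$ in $T_1$ and at most $+1$ in $T_2$. For the items split off by $\tau_1$ the changes are at most $+1$ and $-1$. The members of the run after $k$ have depth at most $3$ in $T_1$ and at most $4$ in $T_2$. Interval $g$ has depth at most $D-1$ in $T_1$, while in $T_2$ it is uncharged and has depth $4$. Therefore
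\[
E[\varphi_{T'}(g)]\le\tfrac12\big(D-\tfrac13+4\big)<D,
\qquad
E[\varphi_{T'}(g')]\le\tfrac72+\tfrac23\le D+\tfrac16,
\]
and~\eqref{eqn: move} holds.

Suppose instead that $L=1$. The spine consists of $\tau_1$ and $\eq{a}$, and the list begins $f,a,g,k,g'$ for some interval $f$. If $g'$ is not last in its run, then $\tau_1=\eq{b}$ for the successor $b$ of $g'$, and the list is $f,a,g,k,g',b,g''$. This is configuration~(c). Otherwise $\tau_1$ splits off the whole sublist $C$ of items after $g'$. This is configuration~(d).

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{clll}
\hline
 & list, $d_T$ and $3\varphi_T$ & three loc trees & their depths\\
\hline
(a) & $g,k,g'$ & $(g,(k,g'))$ & $1,2,2$\\
 & $1,1,1$ & $k{:}(g,g')$ & $2,1,2$\\
 & $5,5,5$ & $((g,k),g')$ & $2,2,1$\\
\hline
(b) & $g,k,g',b,g''$ & $k{:}((g,g'),(b,g''))$ & $3,1,3,3,3$\\
 & $2,1,2,2,2$ & $((g,k),(g',(b,g'')))$ & $2,2,2,3,3$\\
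 & $8,5,8,8,8$ & $(k{:}(g,g'),(b,g''))$ & $3,2,3,2,2$\\
\hline
(c) & $f,a,g,k,g',b,g''$ & $k{:}(a{:}(f,g),\,b{:}(g',g''))$ & $4,3,4,1,4,3,4$\\
 & $3,3,3,1,3,2,3$ & $(a{:}(f,g),\,k{:}b{:}(g',g''))$ & $3,2,3,2,4,3,4$\\
 & $11,11,11,5,11,8,11$ & $(k{:}a{:}(f,g),\,b{:}(g',g''))$ & $4,3,4,2,3,2,3$\\
\hline
(d) & $f,a,g,k,g',C$ & $k{:}(((f,a),(g,g')),C)$ & $4,4,4,1,4,2$\\
 & $3,3,3,1,3,2$ & $(a{:}(f,g),\,k{:}(g',C))$ & $3,2,3,2,3,3$\\
 & $11,11,11,5,11,6$ & $(k{:}((f,a),(g,g')),C)$ & $4,4,4,2,4,1$\\
\hline
\end{tabular}
\caption{The four small configurations. Here $(X,Y)$ is a cut with subtrees $X$ and $Y$, the expression $k{:}X$ abbreviates $\eq{k}X$, and leaves are named by their items.}\label{tab: small}
\end{table}

\myparagraph{The small configurations.}
For each configuration, Table~\ref{tab: small} lists three loc trees whose depths sum to at most $3\varphi_T$ at every item. A uniform choice among them achieves $\varphi_T$. In~(d) the table treats $C$ as a single uncharged item. At its leaf we attach the random loc tree that induction gives for the subtree of $T$ handling $C$. That leaf has expected depth $2$, which is the depth of this subtree in $T$, so the bound holds on $C$ as well. This proves Claim~\ref{cla: main} and the theorem.
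\end{proof}

\section{The Gap Bound Without ``$\le$''}\label{sec: two}

We now turn to the model in which the main theorem of~\cite{CGMY} is stated.

\begin{theorem}\label{thm: two}
Allow only the comparisons $\{=,<\}$. For every instance with $n\ge1$ and every nil tree $T^\ast$ there is a loc tree $S$ with
\[
\cost(S)\le\cost(T^\ast)+\tfrac23(1+\alpha_0+\alpha_1).
\]
Some instance with $\alpha_0+\alpha_1=0$ has gap $\frac23$. For each $s\in[\frac12,1]$, some instance with $\alpha_0+\alpha_1=s$ has gap $1$.
\end{theorem}

\begin{proof}
No ``$<$'' comparison separates $k_i$ from $g_i$. We therefore work with lists divided into consecutively numbered \emph{blocks}, where block $i$ consists of an interval $g_i$ and possibly a key $k_i$. Cuts are allowed only between blocks, and $\before{i}$ is the cut before block $i$. In this section all trees, including those in the definition of achievability, obey this restriction. The order inside a block affects no test, so reversing the order of the blocks is a symmetry.

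Call a nil tree \emph{admissible} if the interval of each keyless block is alone in its class. For each block with a key, the test $\eq{k_i}$ lies on the search path of $g_i$. We use new charges. If $g_i$ is alone in its class, the items of block $i$ have charge $0$. Otherwise
\[
c_T(k_i)=\tfrac23,\qquad
c_T(g_i)=\begin{cases}\frac13&\text{if $g_i$ is first or last in its run,}\\[2pt] \frac23&\text{otherwise.}\end{cases}
\]
Refining the tree or deleting blocks preserves admissibility and increases no charge.

\begin{claim}\label{cla: two}
For every admissible nil tree $T$, the function $\varphi_T=d_T+c_T$ is achievable.
\end{claim}

\begin{proof}
We use the same induction as for Claim~\ref{cla: main}, and a cut at the root is handled as before. Let $T=\eq{k_i}U_0$. If $g_i$ is alone in its class, delete $k_i$ and apply induction to $U_0$. So assume that the run of $g_i$ has size $m\ge2$, and consider the spine of $g_i$. By symmetry we may assume one of the following: $g_i$ is first in its run, or $g_i$ is neither first nor last and $\tau_1$ is a right test. In both cases, for $j=i+1$, interval $g_j$ is in the same run.

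To keep $k_i$ at the root, delete block $i$ and apply induction to the restriction of $U_0$. Let $c'$ be the charge of $g_j$ in that restriction. Extend the cuts so that $g_i$ follows $g_j$, separate the two at their leaf, and put $\eq{k_i}$ on top. In the resulting random loc tree, $k_i$ has depth $1$, both $g_i$ and $g_j$ have expected depth at most $D+1+c'$, and every other item $x$ has expected depth at most $\varphi_T(x)$.

To move $k_i$ down, we construct a random refinement $T'$ of $T$ in which $g_i$ is alone in its class, $k_i$ has depth at most $2$, and $E[\varphi_{T'}(x)]\le\varphi_T(x)$ for $x\notin\{k_i,g_i,g_j\}$. Put $e(x)=E[\varphi_{T'}(x)]-D$. Mixing the two constructions with probabilities $\frac13$ and $\frac23$ achieves $\varphi_T$, provided that
\begin{equation}\label{eqn: two}
\tfrac13(1+c')+\tfrac23\,e(x)\le c_T(x)\qquad\text{for } x\in\{g_i,g_j\}.
\end{equation}

\mycase{1}{$g_i$ is first in its run.}
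The other keys of the run give $R\ge m-1$. We arrange that $g_i$ has depth at most $2+L=D-(R-1)$, and that no item except $k_i$ moves down in expectation. The three transformations are adapted from~\cite{CGMY}.
\begin{itemize}
\item If $\tau_1$ is a right test, take $T'=\before{j}(\eq{k_i}U_1,\ U_0)$.
\item If $\tau_1$ and $\tau_2$ are left tests, take $T'=\before{i}\big(U_0,\ \eq{k_i}\before{j}(\leaf,U_2)\big)$.
\item If $\tau_1$ is a left test and $\tau_2$ is a right test, choose $T'$ uniformly from
\[
\before{j}\big(\eq{k_i}\,\tau_1[U_2],\ U_1\big)
\qquad\text{and}\qquad
\tau_1\big[\eq{k_i}\before{j}(U_2,U_1)\big].
\]
\end{itemize}
In the first two transformations each $U_t$ starts at its original depth, and $g_i$ has depth at most $2+L$ and $3\le2+L$, respectively. In the third, the depths of the items split off by $\tau_1$ change by at most $+1$ in the first tree and at most $-1$ in the second. For the blocks after $i$ the changes are at most $-1$ and $+1$. All remaining items except $k_i$ enter $U_2$ at its original depth $3$, and $g_i$ meets at most $L-1$ tests there.

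If $m=2$, then $c'=0$ and both intervals are uncharged in $T'$. So $e\le0$ at both, and~\eqref{eqn: two} holds. If $m\ge3$, then $c'=\frac13$ and $e(g_i)\le-1$. Also $e(g_j)\le\frac13$, since $g_j$ is now first in its run. The left side of~\eqref{eqn: two} is thus negative for $g_i$, and at most $\frac49+\frac29=c_T(g_j)$ for $g_j$.

\mycase{2}{$g_i$ is neither first nor last in its run, and $\tau_1$ is a right test.}
Now $L\ge1$, $c_T(g_i)=\frac23$ and $c'=c_T(g_j)$. Hence~\eqref{eqn: two} follows from
\begin{equation}\label{eqn: inner}
E[d_{T'}(g_i)]\le D\qquad\text{and}\qquad E[d_{T'}(g_j)]\le D-\tfrac12 .
\end{equation}

\mycase{2.1}{$R\ge2$.}
Let $\tau_t$ be the second right test. Obtain $W$ from $U_1$ by replacing the subtree rooted at $\tau_t$ with $\before{i}(U_t,\leaf)$, and take
\[
T'=\before{j}\big(\eq{k_i}W,\ U_0\big).
\]
Every item in a block before $i$ that reaches $\tau_t$ in $T$ continues into $U_t$, and only $g_i$ reaches the new leaf. So $T'$ refines $T$, and only $k_i$ moves down. Interval $g_j$ has depth at most $1+R\le D-1$, which gives~\eqref{eqn: inner}.

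\mycase{2.2}{$R=1$.}
Then $\tau_1=\eq{k_j}$. Block $j$ is the last block, since a later interval would belong to the run and its key would give a second right test. Let
\[
T_1=\before{i}\big(U_1,\ \eq{k_i}\eq{k_j}\before{j}\big),
\qquad
T_2=\before{j}\big(\eq{k_i}\before{i}(U_1,\leaf),\ \eq{k_j}\big).
\]
If $L\ge2$, choose $T'$ uniformly from these two trees. The blocks before $i$ enter $U_1$ at expected depth $2$, as in $T$. Key $k_j$ is uncharged and has expected depth $\frac52<\frac83=\varphi_T(k_j)$. Intervals $g_i$ and $g_j$ have expected depths $\frac72$ and $3$. As $D\ge4$, this gives~\eqref{eqn: inner}.

If $L=1$, the same reasoning shows that block $i-1$ is the first block. Number the three blocks $1,2,3$, so that $T=\eq{k_2}\eq{k_3}\eq{k_1}$. Both $T_1$ and $T_2$ are loc trees, and so is
\[
T_3=\eq{k_2}\before{3}\big(\before{2}(\eq{k_1},\leaf),\ \eq{k_3}\big).
\]
Their depths on $(k_1,g_1,k_2,g_2,k_3,g_3)$ are $(2,2,2,4,3,4)$, $(4,4,2,3,2,2)$ and $(4,4,1,3,3,3)$. The sum is $(10,10,5,10,8,9)$, while $3\varphi_T=(11,10,5,11,8,10)$. So a uniform choice among the three achieves $\varphi_T$ directly.
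\end{proof}

\emparagraph{Cost estimate.}
In the standard list only block $0$ is keyless. If $g_0$ is alone in its class in $T^\ast$, Claim~\ref{cla: two} gives the bound $\cost(T^\ast)+\frac23$. Otherwise $g_0$ and $g_1$ share a leaf of $T^\ast$. Delete block $0$ and apply the claim, noting that $g_1$ now has charge at most $\frac13$. Let $g_0$ follow $g_1$, and add the cut $\before{1}$ at their leaf. Relative to $T^\ast$, the expected depth grows by at most $\frac43$ for these two intervals and by at most $\frac23$ for every other item. This is the stated bound.

\emparagraph{Tightness.}
In a loc tree, the search for $g_i$ with $0<i<n$ must make the three tests $\before{i}$, $\eq{k_i}$ and $\before{i+1}$. Also, the search for each key must make that key's equality test.

Take $n=3$ and $\beta_1=\alpha_2=\beta_3=\frac13$. The nil tree $\eq{k_3}\eq{k_1}\eq{k_2}$ costs $2$. We check that in a loc tree the depths of $k_1$, $k_3$ and $g_2$ sum to at least $8$. Suppose that one of the two keys has depth $1$. Then $g_2$ has depth at least $4$, and at least $5$ if the other key has depth $2$. Suppose next that both keys have depth $2$. Then their equality tests are the two children of the root, so $g_2$ has depth at least $4$. In the remaining case the sum is at least $2+3+3$. The gap is therefore $\frac23$.

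Now take $n=2$, $\alpha_1=s\ge\frac12$ and $\beta_2=1-s$. The nil tree $\eq{k_2}\eq{k_1}$ costs $1+s$. A loc tree costs at least $1+3s\ge2+s$ if its root is $\eq{k_2}$, and at least $2+s$ otherwise. So the gap is at least $1$, which matches the upper bound of~\cite{CGMY}.
\end{proof}

\section{The Gap When Failures Are Rare}\label{sec: rare}

Let $\Gamma(A)$ be the supremum of the gap over all instances with $\sum_i\alpha_i=A$.

\begin{theorem}\label{thm: rare}
For either set of comparisons and every $A\in(0,1]$,
\[
A\Big(\log\log\frac2A-2\Big)\ \le\ \Gamma(A)\ \le\ A\Big(\log\log\frac2A+6\Big).
\]
\end{theorem}

\begin{proof}
For the upper bound, let $T$ be an optimal nil tree. Let $w(N)$ be the probability of reaching node $N$, and define breaks as in Section~\ref{sec: gap}. We need a crude analogue, for nil trees, of the threshold bounds in~\cite{AKKL,ACMSV}. As in those papers, the proof splits a subtree at a middle key.

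\begin{claim}\label{cla: decay}
If node $M$ is five levels below its ancestor $N$, then $w(M)\le w(N)/2$. If in addition $N$ is the test $\eq{k_i}$ and both neighbors of $k_i$ reach $M$, then $w(N)\le10\beta_i$.
\end{claim}

\begin{proof}
Let $x_1\le\cdots\le x_5$ be the keys of the five tests leading from $N$ to $M$. In a pruned tree, each test with key $x$ on a path rules out at least one more of the possibilities $q<x$, $q=x$ and $q>x$. So no key occurs three times, and $x_2<x_4$. Replace the subtree $X$ rooted at $N$ by $\before{x_4}(X,X)$. Tests with keys at least $x_4$ are pruned from the first copy, and tests with smaller keys are pruned from the second. Each item that reached $M$ thus moves up by at least one level, and the other items that reached $N$ move down by at most one. Optimality gives $w(M)\le w(N)-w(M)$.

For the second statement, note that $k_i$ has the same outcomes as its neighbors in the four tests after $N$. We can therefore postpone $\eq{k_i}$ until after these tests. Key $k_i$ moves down by at most four levels, and the items split off by these tests move up. Optimality gives $w(N)-\beta_i-w(M)\le4\beta_i$. With the first statement, this yields $w(N)\le10\beta_i$.
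\end{proof}

Consider a leaf $\ell$ whose run has $m_\ell+1$ intervals. The equality tests of its $m_\ell$ breaks are all above $\ell$. If $m_\ell\ge5$, let $N=\eq{k_i}$ be the highest of them. Claim~\ref{cla: decay} gives $2^{\lfloor m_\ell/5\rfloor}w(\ell)\le w(N)\le10\beta_i$, so $2^{m_\ell/5}w(\ell)\le20\beta_i$. If $m_\ell<5$, then $2^{m_\ell/5}w(\ell)\le2w(\ell)$. Different runs have different breaks, so
\[
\sum_\ell w(\ell)\,2^{m_\ell/5}\le20(1-A)+2A\le20 .
\]
By Jensen's inequality, the mean of $m_\ell$ under the weights $w(\ell)/A$ is at most $5\log(20/A)$. Replace each such leaf by a balanced tree of ``$<$'' comparisons that separates its intervals. The result is a loc tree. By Jensen's inequality again, the added cost is at most
\[
\sum_\ell w(\ell)\big(1+\log(m_\ell+1)\big)
\le A\Big(1+\log\Big(1+5\log\frac{20}A\Big)\Big)
\le A\Big(6+\log\log\frac2A\Big),
\]
where the last step uses $1+5\log(20/A)\le32\log(2/A)$.

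For the lower bound, choose the integer $m\ge0$ with $2^{-m-1}<A\le2^{-m}$. Take $n=m+1$, with $\beta_i=2^{-i}$ for $i\le m$, $\beta_{m+1}=2^{-m}-A$, and every $\alpha_i$ equal to $A/(m+2)$. Put $B=\sum_{i=1}^m i2^{-i}+m2^{-m}$. The nil tree that tests the keys for equality in increasing order costs $B+2^{-m}$. Every loc tree costs at least the entropy of $(\alpha,\beta)$, which is at least $B+A\log(m+2)$. Since $2^{-m}<2A$ and $m+2>\log(2/A)$, the lower bound follows.
\end{proof}

\section{Application To Entropy Bounds}\label{sec: entropy}

Let $H(\alpha,\beta)$ be the entropy of the distribution on all $2n+1$ items. It is a lower bound on the cost of loc trees. Theorem~\ref{thm: main} therefore improves the bound $\cost(T^\ast)\ge H(\alpha,\beta)-1$ of~\cite{CGMY} for nil trees to $H(\alpha,\beta)-\frac23$. The deletion step from its proof gives the optimal constant.

\begin{proposition}
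For either set of comparisons, every nil tree $T^\ast$ satisfies $\cost(T^\ast)\ge H(\alpha,\beta)-\log\frac32$. Equality is attained for $n=1$ and the uniform distribution.
\end{proposition}

\begin{proof}
Let $K(T)=\sum_x2^{-d_T(x)}$, summed over all items. Gibbs' inequality gives $\cost(T^\ast)\ge H(\alpha,\beta)-\log K(T^\ast)$. We show by induction that $K(T)\le\frac32$ for every proper nil tree $T$. A single leaf has $K=1$. If the root is a cut, or tests a key that is not a break, then $K(T)$ is the average of the values for two proper subtrees. Otherwise the root tests a break $k$, whose neighbors $g$ and $g'$ have depth $D$. If $D=1$, the list is $g,k,g'$ and $K(T)=\frac32$. If $D\ge2$, delete $k$ and $g'$ and apply induction to the restriction of $U_0$. This gives $K(T)\le\frac12+2^{-D}+\frac12\cdot\frac32\le\frac32$.

For $n=1$ and the uniform distribution, one equality test costs $1=\log3-\log\frac32$.
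\end{proof}

\section{Final Comments}\label{sec: final}

The random trees behind Theorems~\ref{thm: main} and~\ref{thm: two} depend only on the given nil tree. In particular, with all three comparisons, a single random loc tree is within $\frac23$ of the nil tree in expectation on every query.

Two finer questions remain open. In the model $\{=,<\}$ we have found the largest gap when $\alpha_0+\alpha_1$ is $0$ or at least $\frac12$. We have not shown that Theorem~\ref{thm: two} is tight between these values, and we do not know whether $\alpha_0$ can be dropped from its bound. Also, Theorem~\ref{thm: rare} determines $\Gamma(A)$ only up to an additive $O(A)$, and it would be interesting to know the exact function.

\end{document}
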